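\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\G}{\Gamma}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\EE}{\mathbb E}
\newcommand{\ls}{\lesssim}

\title{\bf Critical Field Equations for the Infinitely Driven Lattice Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive critical equations for the two-dimensional driven lattice gas at
infinite field rigorously from its master equation. The lattice has length $N$
along the field and a width that may grow as a small power of $N$. Parallel jumps
are faster than transverse ones by a factor $N^a$, with $a>5/4$. Profiles of
critical amplitude first obey the inviscid Burgers equation, so the current term
survives at infinite field. The order parameter then becomes uniform along the
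field and obeys a nonlinear Langevin equation, whose coefficients are explicit in
the microscopic rates. For $5/4<a<3/2$ the two-temperature model with
$T_\parallel=\infty$ and the randomly driven model with infinite field do not have
this limit: their local order parameter is larger by a power of $N$.
\end{abstract}

\section{Introduction}

Near a critical point it is customary to replace a lattice model by a Langevin
equation. In equilibrium the Gibbs measure tells us which terms such an equation
should contain. Far from equilibrium there is no such guide, and plausible
coarse-graining schemes can give different answers.

The driven lattice gas (DLG) of Katz, Lebowitz and Spohn \cite{KLS} is a well-known
example. Its standard field theory \cite{JS,LC} is dominated by a current term
$\nabla_\parallel\phi^2$. De los Santos and Garrido \cite{SG} started from a
postulated master equation for a coarse-grained density and obtained a Langevin
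equation with rate-dependent coefficients, in which this term disappears at
infinite field. They concluded that one critical equation describes the infinitely
driven gas (IDLG), the two-temperature model \cite{GLMS} with $T_\parallel=\infty$,
and the randomly driven gas (RDLG) \cite{SZ} with infinite field. The proposal was
criticized in \cite{crit}, amended by a parallel diffusion term in \cite{GMS}, and
supported numerically in \cite{AGMM}. Later simulations \cite{CGGP,DT,BVCG} and a
heuristic closure of the master equation \cite{Leung} favour the standard theory.
We know of no proof that separates the three models at criticality.

Controlled derivations are available in the fast-rate limit of van Beijeren and
Schulman \cite{BS} and of Krug, Lebowitz, Spohn and Zhang \cite{KLSZ}, who found the
rate-dependent critical temperature and classical exponents. There the ratio $\G$
of parallel to transverse rates is sent to infinity first. Each column is then
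randomized between transverse jumps, and the three models coincide by construction.
Nonlinear critical equations have also been derived for symmetric stirring with
spin flips \cite{DL} and for reversible Kac models \cite{Zhang}. Neither carries a
current.

In this paper we take $\G=N^a$, where $N$ is the length of a column, and allow any
$a>5/4$. A driven column needs a time of order $N^{3/2}/\G$ to mix \cite{SS}. For
$a<3/2$ every particle therefore changes column many times before a column can mix,
and the argument of \cite{BS,KLSZ} does not apply. We prove three results.
\begin{enumerate}
\item The IDLG has a current term at critical amplitudes, equal to
$\frac{\G}{2}\nabla_\parallel\phi^2$ (Theorem 1).
\item This term flattens the columns, and the order parameter converges to a
nonlinear Langevin equation with explicit coefficients (Theorem 2).
\item For $a<3/2$ the two models without a current do not have this scaling limit
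(Theorem 3).
\end{enumerate}
In this regime the programme of \cite{SG} can thus be carried out exactly, and its
identification of the three models fails. The critical exponents at fixed $\G$ are
not determined here.

Section 2 defines the IDLG and derives its two equations. Section 3 treats the
related models, and Section 4 summarizes the results and their limits. Two technical
estimates and one computation are given in the appendices.

\section{From the Driven Lattice Gas to its Critical Equations}

The sites $(x,j)\in\mathbb Z_N\times\mathbb Z_M$ carry spins $\sigma=\pm1$, with $+1$
denoting a particle. The field points along $x$. The ring with a given $j$ is called
a column, and its magnetization is $m_j=N^{-1}\sum_x\sigma(x,j)$. The energy in units
of the temperature is $-K\sum_{NN}\sigma\sigma'$.

For a transverse bond $v=(x,j)$, $v'=(x,j+1)$, let $z_1,z_2,z_3$ be the spins at the
other three neighbours of $v$, and let $-z_4,-z_5,-z_6$ be those at the other
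neighbours of $v'$. Put $X=z_1+\dots+z_6$. The two spins are exchanged at rate
\begin{equation}
c_{x,j}=D\big(K(\sigma_v-\sigma_{v'})X\big),
\end{equation}
where $D$ is any positive continuous function with $D(-y)=e^yD(y)$. Since the field
is infinite, a particle jumps from $(x,j)$ to an empty site $(x+1,j)$ at a constant
rate $\G$ and never jumps backwards. We write $\cL$ for the generator.

Throughout, $N\to\infty$ with
\begin{equation}
\G=N^a,\qquad a>5/4,\qquad 5\le M\le N^\kappa ,
\end{equation}
and $M$ either is fixed or tends to infinity. The notations $A\ls B$ and $A=O(B)$
allow a factor $C(M\log N)^C$. The exponent $\kappa>0$ is chosen last, so small that
such factors are negligible against the fixed powers of $N$ that occur below. An event
holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability
smaller than every power of $1/N$. The coarse-grained field is
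\[
\phi_L(x,j)=\frac1L\sum_{y=1}^L\sigma(x+y,j).
\]
Unless stated otherwise, $L$ is the power of two in $[N^{0.51},2N^{0.51})$.

\subsection{The critical scales}

Let $\mathsf e_l$ be the elementary symmetric polynomials in $z_1,\dots,z_6$. Then
$D(2KX)=\sum_ld_l\mathsf e_l$, where
\begin{equation}
d_l=2^{-6}\sum_{z\in\{\pm1\}^6}z_1\cdots z_l\,D(2KX).
\end{equation}
The transverse spin current $\cJ_{x,j}=(\sigma_v-\sigma_{v'})c_{x,j}$ is exactly
\begin{equation}\label{cur}
\cJ_{x,j}=(\sigma_v-\sigma_{v'})\sum_{l\ \rm even}d_l\mathsf e_l
+(1-\sigma_v\sigma_{v'})\sum_{l\ \rm odd}d_l\mathsf e_l .
\end{equation}
The transverse drift of $\sigma(x,j)$ is $f_{x,j}=\cJ_{x,j-1}-\cJ_{x,j}$, an odd
multilinear polynomial. For a local observable $F_{x,j}$, let $\bar F_j(m)$ be its
mean when the spins are independent with column means $m=(m_j)$.

By (\ref{cur}), the linear part of $f$ acts on a transverse Fourier mode $k'$ as
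\begin{equation}\label{lin}
-\omega'\big[d_0+(5-\omega')d_1+d_1\Delta_\parallel\big],
\qquad\omega'=2-2\cos k',
\end{equation}
where $\Delta_\parallel$ is the lattice Laplacian in $x$. Put $k=2\pi/M$ and
$\omega=2-2\cos k$. We work in the critical window of this longest mode:
\begin{equation}\label{window}
K\to K_c>0,\qquad (NM)^{1/2}\big[d_0+(5-\omega)d_1\big]\to\tau\in\mathbb R .
\end{equation}
Then $d_1<0$, and every mode other than $0,\pm k$ is damped at a rate at least
$cM^{-4}$. For $M\to\infty$, $K_c$ is the fast-rate critical point of \cite{BS,KLSZ}.

If $m_j=Ae^{ikj}+{\rm c.c.}$, the $e^{ikj}$ component of the cubic part of
$\bar f_j(m)$ is $-\omega g|A|^2A$, where (Appendix C)
\begin{equation}\label{g}
\begin{split}
g={}&-(5-\omega)(1-\omega)d_1-(3-32\omega+12\omega^2-\omega^3)d_2\\
&-(5-\omega)(2-7\omega+2\omega^2)d_3 .
\end{split}
\end{equation}
If $M\to\infty$, the limit of $g$ is positive for every $D$ (Appendix C). If $M$ is
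fixed, we assume that it is positive. For example, $D(y)=e^{-y/2}$ gives
$\tanh K_c=1/(5-\omega)$ and $g=\cosh^4K_c$ for all $M\ge5$.

The critical amplitude and the two time scales of the problem are
\begin{equation}
\lambda=(NM)^{-1/4},\qquad t_B=\frac{N}{\lambda\G},\qquad
t_*=\frac1{\omega\lambda^2}.
\end{equation}
We start the IDLG from independent spins with means $\lambda\psi_j(x/N,0)$, where
\[
\psi_j(y,0)=Z_0(y)e^{ikj}+{\rm c.c.}
\]
and $Z_0$ is any complex $C^1$ function of period one. The choice $Z_0=0$ is a quench
from infinite temperature.

\subsection{The continuum limit}

Two estimates allow us to pass from spins to fields. The first relies on the drive.
Fix $0<\eta\le\min\{(a-5/4)/15,\,1/400\}$ and set
\begin{equation}
n=N^{3/4+9\eta},\quad s=n/\G,\quad b=n^{1/3},\quad
\delta=N^{-1/4-2\eta},\quad q=N^{-1/4+\eta}.
\end{equation}
The height function of a column is defined, up to a constant, by
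$h_j(x)-h_j(x-1)=\sigma(x,j)$ for $x\in\mathbb Z$ and by linear interpolation. The
Hopf--Lax semigroup is
\[
S_uh(x)=\sup_{y\in\mathbb R}\Big[h(y)-\frac{(x-y)^2}{2u}\Big].
\]
Let $t_0=N^{-10\eta}$. Let $t_q$ be the first time at which $\max_j|m_j|>q$, or $N$
if that is earlier.

\begin{proposition}
For the IDLG the following statements hold w.o.p.

(i) Let $F$ be the spin, the drift $f$, or the activity
$c\,{\bf 1}\{\sigma_v\ne\sigma_{v'}\}$. For all $t\le t_q$, all $j$ and all intervals
$I$ of length at most $N$,
\begin{equation}\label{LE}
\Big|\sum_{x\in I}\big(F_{x,j}-\bar F_j(m)\big)\Big|\ls pN^\eta|I|+b
\end{equation}
with $p=q$. For $t_0\le t\le t_q$ this holds with $p=\delta$.

(ii) Let $t<t_q$ be a multiple of $s$ and let $n\le u\le2n$. Then
$h_j(\cdot,t+u/\G)-S_uh_j(\cdot,t)$ has oscillation $O(b)$ on every interval of
length $N$. The maximizers in $S_uh_j(\cdot,t)$ satisfy $|y-x|\ls qn$.
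\end{proposition}

The second estimate concerns time averages. It holds for any initial law, and also
when the parallel jumps are symmetric. Given $1\le T\le N$ and a stopping time
$\zeta\le T$, write
\begin{equation}\label{occ}
\langle F\rangle=\frac1T\,\EE\int_0^\zeta\frac1N\sum_xF_x(\sigma(t))\,dt,
\qquad\|F\|_r=\langle|F|^r\rangle^{1/r}.
\end{equation}

\begin{proposition}
Let $L\le2N^{0.51}$ be any power of two. Take either $o_j=0$ for all $j$ or
$o_j=m_j$ for all $j$. Suppose that $\beta_0,\beta\in[L^{-1/2},1]$ satisfy
$\|\phi_L(\cdot,j)\|_4\le\beta_0$ and $\|\phi_L(\cdot,j)-o_j\|_4\le\beta$ for all $j$.
Put
\[
\cE=\frac{L^2}{\G}\big(T^{-1}+\beta_0^2+\G^{-1/2}\big).
\]
Let $P_x=\prod_{i=1}^l\big(\sigma(x+x_i,j_i)-o_{j_i}\big)$, with $l\le8$ distinct
sites and bounded $x_i$. Let $G_x$ be functions of the configuration with
$|G_x|\le1$, each changing by at most $\chi$ in any parallel exchange. Then
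\begin{equation}\label{rep}
|\langle GP\rangle|\ls L\chi+
\begin{cases}\beta^2+\cE^{3/4},&l=2,\\ \beta^3+\cE,&l\ge3.\end{cases}
\end{equation}
\end{proposition}

The propositions are proved in Appendices A and B.

\subsection{The current term}

We begin with times $t\le t_0$. Each $m_j$ is the time integral of
$N^{-1}\sum_xf_{x,j}$ plus a martingale. By Bernstein's inequality, the martingale
changes by $O(N^{-1/2})$ within each unit time interval, w.o.p. By (\ref{LE}), the
drift is $O(qN^\eta)$ until $t_q$. Hence, w.o.p., $t_q>t_0$ and
\begin{equation}\label{early}
|m_j(t)-m_j(0)|\ls N^{-1/4-8\eta}\qquad(t\le t_0).
\end{equation}

Fix $\theta>0$. Since $t_B\ls N^{-15\eta}$, Proposition 1(ii) applies up to time
$\theta t_B$. Let $\Psi_j$ be a primitive of $\psi_j(\cdot,0)$ and put
$h_j^0(x)=\lambda N\Psi_j(x/N)$. We compare $h_j(\cdot,t)$ with $S_{\G t}h_j^0$,
modulo constants.

Cut $[0,\theta t_B]$ into $O(N^{1/2-9\eta})$ steps of length $s$, the last one having
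length between $s$ and $2s$. In each step the maximizers for both functions lie within
$O(qn)$ of $x$. So $S_u$ does not increase their uniform distance on a window,
provided the window is shortened by $O(qn)$. An initial window of length
$O(N^{1+\eta})$ is therefore enough. On it the initial distance is
$O(N^{1/2+\eta})$, and each step adds $O(bN^\eta)$. The final distance on $[0,N]$ is
$O(N^{3/4-5\eta})$, which is $o(\lambda N)$.

Finally, $S_{\G\theta t_B}h_j^0(x)=\lambda N(S_\theta\Psi_j)(x/N)$, and
$\partial_yS_\theta\Psi_j$ is the entropy solution of the Burgers equation. We have
proved the following.

\begin{theorem}
Let $\psi_j(y,\theta)$ be the entropy solution of
\begin{equation}\label{burgers}
\partial_\theta\psi=\tfrac12\,\partial_y\psi^2
\end{equation}
with initial value $\psi_j(y,0)$. For the IDLG and every $\theta>0$,
\[
\max_j\sup_{0\le y\le1}\Big|\frac1{\lambda N}\sum_{1\le x\le Ny}\sigma(x,j,\theta t_B)
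-\int_0^y\psi_j(y',\theta)\,dy'\Big|\to0
\]
in probability.
\end{theorem}

In lattice units, (\ref{burgers}) reads
$\partial_t\phi=\frac\G2\nabla_\parallel\phi^2$. Saturation of the rates removes the
dependence of parallel jumps on the energy, but the exclusion rule remains, and it
produces this term.

\subsection{From the master equation to Langevin}

We now go to the critical time scale. The rescaled order parameter is
\begin{equation}
Z_N(\theta)=\frac1{\lambda M}\sum_jm_j(\theta t_*)\,e^{-ikj}.
\end{equation}
By (\ref{early}), it stays within $o(1)$ of $\int_0^1Z_0$ until time $t_0$. Fix
$\theta_1>0$ and a large $R$. We follow the process from $t_0$ until $|Z_N|\ge R$ or
$\theta=\theta_1$.

\paragraph{Damped modes.}
Write $m=m^c+m^d$, where $m^c$ contains the modes $\pm k$. The zero mode is conserved
and is $O(N^{-1/2})$. Until $t_q$, (\ref{LE}) shows that the drift of $m$ is its
linear part plus $O(N^{-1/4-\eta}+q^3)$. Apply Duhamel's formula to the damped modes,
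using (\ref{early}) for their initial values. The martingale contributes
$O(N^{-1/2})$, as one sees by integrating by parts on unit time intervals. Thus,
w.o.p.,
\begin{equation}\label{apriori}
|m^d|\ls N^{-1/4-\eta},\qquad|m|\ls N^{-1/4}.
\end{equation}
In particular $t_q$ is not reached. We also stop the process if (\ref{apriori}), or
(\ref{LE}) with $p=\delta$, fails. This has negligible probability. Let $\zeta$ be any
stopping time between $t_0$ and the final stop.

\paragraph{Drift.}
Apply Proposition 2 from time $t_0$, with $T=\theta_1t_*$, $o_j=m_j$, and block length
the power of two in $[N^{1/2+4\eta},2N^{1/2+4\eta})$. By (\ref{LE}) and
(\ref{apriori}) we may take
\[
\beta_0\ls N^{-1/4},\qquad\beta\ls N^{-1/4-\eta},\qquad\cE\ls N^{-3/4-7\eta}.
\]
Expand $f_{x,j}$ in the centred spins $\sigma-m$. The constant term is $\bar f_j(m)$,
and the linear terms vanish on summing over $x$. Since $f$ is odd, the quadratic terms
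have coefficients $O(|m|)$. Functions of $m$ are unchanged by parallel jumps, so
$\chi=0$. For every $G$ with $|G(m)|\le1$, (\ref{rep}) gives
\begin{equation}
\big|\langle G(m)(f_{\cdot,j}-\bar f_j(m))\rangle\big|
\ls N^{-1/4}(\beta^2+\cE^{3/4})+\beta^3+\cE\ls N^{-3/4-2\eta}.
\end{equation}
In the equation for $Z_N$ this error is multiplied by $t_*/\lambda\ls N^{3/4}$, so it
vanishes in the limit.

By (\ref{apriori}), replacing $m$ by $m^c$ in the cubic part of $\bar f$ costs
$O(N^{-3/4-\eta})$, and the higher terms are $O(N^{-5/4})$. By
(\ref{lin})--(\ref{g}), the remaining drift of $Z_N$ is
$-(\tau+g|Z_N|^2)Z_N+o(1)$.

\paragraph{Noise.}
An exchange between columns $j$ and $j+1$ moves $Z_N$ by
$\pm2\lambda^3e^{-ikj}(1-e^{-ik})$. By (\ref{LE}), such exchanges occur at rate
$N(d_0/2+o(1))$. Per unit $\theta$, the squared moduli of the jumps therefore add up
to
\[
t_*\,NM\,\frac{d_0}2\,4\omega\lambda^6+o(1)=2d_0+o(1).
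\]
Their squares add up to $o(1)$, because $\sum_je^{-2ikj}=0$.

\paragraph{Passage to the limit.}
From now on $d_0$ and $g$ denote their limits. On $\mathbb C=\mathbb R^2$ let
$\mathcal A=\frac{d_0}2\Delta-(\tau+g|z|^2)z\cdot\nabla$. By Taylor's formula and the
estimates above, for every smooth $\Phi$ the stopped process
$\Phi(Z_N)-\int\mathcal A\Phi(Z_N)\,d\theta$ has mean increment $o(1)$, uniformly over
stopping times. Two ordered stopping times can be spliced on any event known at the
earlier one. Hence the conditional mean increments are also $o(1)$ in $L^1$.

Taking $\Phi={\rm Re}\,z$, ${\rm Im}\,z$ and $|z|^2$ gives
\[
\EE|Z_N(\theta')-Z_N(\theta)|^2\le C_R\,\EE(\theta'-\theta)+o(1)
\]
for the stopped process and stopping times $\theta\le\theta'$. By Aldous' criterion the
stopped processes are tight. Their jumps tend to zero, so every limit is continuous,
and it solves the martingale problem for $\mathcal A$ until it leaves any smaller
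disc. This local problem has a unique solution \cite{EK}. The diffusion does not
explode because $g>0$, and we may let $R\to\infty$.

Lastly, (\ref{LE}) gives $|\phi_L-m_j|\ls N^{-1/4-\eta}$ for $L\ge N^{0.51}$. Together
with (\ref{apriori}), this proves our main result.

\begin{theorem}
For the IDLG with $a>5/4$, the process $Z_N$ converges in law, on bounded time
intervals, to the solution of
\begin{equation}\label{langevin}
dZ=-(\tau+g|Z|^2)Z\,d\theta+\sqrt{d_0}\,(dB_1+i\,dB_2),\qquad Z(0)=\int_0^1Z_0(y)\,dy,
\end{equation}
where $B_1,B_2$ are independent standard Brownian motions. Moreover, for
$0<\theta_0<\theta_1$,
\begin{equation}\label{flatfield}
\sup_{\theta_0\le\theta\le\theta_1}\max_{x,j}
\Big|\lambda^{-1}\phi_L(x,j,\theta t_*)-2\,{\rm Re}\big(Z_N(\theta)e^{ikj}\big)\Big|\to0
\end{equation}
in probability.
\end{theorem}

Equation (\ref{langevin}) is the longest mode of a transverse Model B, and its
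coefficients are finite sums of microscopic rates. Its stationary density is
proportional to $\exp[-(\tau|Z|^2+g|Z|^4/2)/d_0]$. The current does not appear in
(\ref{langevin}) because it has already removed the dependence on $x$.

\section{Related Models}

\subsection{Two-temperature model}

Keep the transverse rates and the window (\ref{window}), but exchange the spins of
each parallel bond at rate $\G/2$. This is the two-temperature model with
$T_\parallel=\infty$. Its averaged drift $\bar f$, and hence $K_c$, $d_0$ and $g$, are
those of the IDLG. We assume $5/4<a<3/2$ and allow any initial law. The size of the
local order parameter is measured by
\[
\mathcal M(t)=\Big(\frac1{NM}\sum_{x,j}\phi_L(x,j,t)^4\Big)^{1/4}.
\]

Fix $0<\varepsilon<1/10$, on which $\kappa$ may now depend, and set
\[
\rho=\G^{-1/6-\varepsilon},\qquad\Lambda=\G^{-1/6-\varepsilon/2},\qquad T=\G^{1/3}.
\]
Let $\zeta$ be the first time at which $\mathcal M\ge\rho$, or $T$ if that is earlier.
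We shall show that $\langle1\rangle=\EE\zeta/T$ tends to zero. Proposition 2 applies
with $o_j=0$ and $\beta_0=\beta=\G^{-1/6}$. Since $L\le\G^{5/12}$, we have
$\cE\ls\G^{-1/2}$.

Choose a multiple $W$ of $L$ between $\G^{2/3}$ and $2\G^{2/3}$. Then $W\ll N$,
because $a<3/2$. Let $w_1$ be the uniform probability on $\{1,\dots,W\}$ and let
$w=w_1*w_1*w_1$. Define
\begin{gather*}
Y_x=\frac1M\sum_{y,j}w(y)\,\sigma(x+y,j)\,e^{-ikj},\\
Q=\frac1N\sum_x\Phi(Y_x),\qquad\Phi(z)=\sqrt{\Lambda^2+|z|^2}.
\end{gather*}
We have $w\le1/W$, $|\nabla w|\le W^{-2}$, $\sum w^2\ge1/(3W)$ and
$\sum|\Delta_\parallel(w_1*w_1)|=4W^{-2}$. An average over $W$ consecutive sites is an
average of values of $\phi_L$. Therefore
\[
\|Y\|_4\le\rho,\qquad\|\Delta_\parallel Y\|_4\le4\rho W^{-2}.
\]
If $\zeta>0$, then $0\le Q\ls\Lambda$ up to and including time $\zeta$. Dynkin's
formula gives
\begin{equation}\label{dyn}
\langle\cL Q\rangle\ls\Lambda/T\le\G^{-1/2}.
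\end{equation}
We split $\cL Q$ into its first-order Taylor part and a remainder.

By (\ref{lin}) and (\ref{window}),
\[
\cL Y_x=(\G/2-\omega d_1)\Delta_\parallel Y_x+O(N^{-1/2})\,Y_x
+\sum_yw(y)\,\mathcal R_{x+y},
\]
where $\mathcal R$ is a combination of spin monomials of degree at least three. Since
$|\nabla\Phi|\le1$, the linear terms contribute
$O(\G\rho W^{-2}+N^{-1/2}\rho)=O(\G^{-1/2})$. The term $\mathcal R_x$ is multiplied by
$G_x=\sum_yw(y)\nabla\Phi(Y_{x-y})$, for which $\chi\ls1/(\Lambda W^2)$. By
(\ref{rep}), it contributes $O(\G^{-1/2})$ as well.

As $\Phi$ is convex, every jump contributes a nonnegative remainder. We keep only the
exchanges between columns $0$ and $1$. An exchange at $x+y$ moves $Y_x$ by
$2\sqrt\omega\,w(y)/M\ll\Lambda$, and its rate is at least a constant times
$1-\sigma(x+y,0)\sigma(x+y,1)$. The Hessian of $\Phi$ is at least $c/\Lambda$ on
$|z|\le2\Lambda$. The mean remainder is therefore at least
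\[
\frac{c\,\omega}{M^2\Lambda}\sum_yw(y)^2
\Big(\langle1\rangle-\langle\sigma(\cdot,0)\sigma(\cdot,1)\rangle
-2\langle{\bf 1}\{|Y|>\Lambda\}\rangle\Big).
\]
The second average is $O(\G^{-1/3})$ by (\ref{rep}). The third is at most
$(\rho/\Lambda)^4=\G^{-2\varepsilon}$. Comparison with (\ref{dyn}) yields
\[
\langle1\rangle\ls\Lambda W\G^{-1/2}+\G^{-1/3}+\G^{-2\varepsilon}\ls\G^{-\varepsilon/2}.
\]
Since $\mathbb P(\zeta=T)\le\langle1\rangle$, we obtain the following.

\begin{theorem}
Let $5/4<a<3/2$ and $0<\varepsilon<1/10$. For the two-temperature model, uniformly in
the initial law,
\[
\mathbb P\Big(\sup_{t\le\G^{1/3}}\mathcal M(t)\ge\G^{-1/6-\varepsilon}\Big)\to1 .
\]
\end{theorem}

By the Markov property this holds in any prescribed time window of length $\G^{1/3}$,
and also in the steady state.

\subsection{Randomly driven lattice gas}

Let the field take the values $\pm\infty$ with equal probability, independently at each
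attempted jump. A particle then jumps in either parallel direction at rate $\G/2$. This
is the generator of Section 3.1, so Theorem 3 holds for the RDLG too.

We can now compare the three models. Give them the same $D$, $K$, $M$ and initial law,
and the same $\G=N^a$ with $5/4<a<3/2$. For $0<\theta_0<\theta_1$ consider
\[
\mathcal O_N=\lambda^{-1}\sup_{\theta_0\le\theta\le\theta_1}\mathcal M(\theta t_*).
\]
Since $\G^{1/3}\ll t_*$, Theorems 2 and 3 give
\begin{equation}
\begin{array}{ll}
\mathcal O_N\to6^{1/4}\sup_{[\theta_0,\theta_1]}|Z|\ \text{ in law}&\text{(IDLG)},\\[4pt]
\mathbb P\big(\mathcal O_N\ge N^{(3-2a)/12-a\varepsilon}\big)\to1
&\text{(two-temperature model, RDLG)}.
\end{array}
\end{equation}
For small $\varepsilon$, the same observable converges in the driven gas and diverges
as a power of $N$ in the other two.

Theorem 1 gives a further distinction, which cannot be removed by changing the rate
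ratio. At any rate ratio the undriven dynamics commute with $\sigma\to-\sigma$. If they
obeyed Theorem 1 for both $Z_0$ and $-Z_0$, then both $\psi_j$ and $-\psi_j$ would solve
(\ref{burgers}). This forces $Z_0$ to be constant.

\section{Summary and Conclusions}

We have derived the critical behaviour of the infinitely driven gas from its jump
rates, with no assumption of local equilibrium and no postulated free energy. On the
short time scale $t_B$, profiles of critical amplitude obey the Burgers equation. On
the long time scale $t_*$, they are flat along the field and obey (\ref{langevin}).
Both statements hold for $\G=N^a$ with any $a>5/4$, which includes rate ratios too
small for a column to mix. The exponent $5/4$ marks the point where $t_B$ becomes
shorter than the time between two transverse jumps of a particle.

As anticipated in \cite{SG}, the coefficients of the Langevin equation can be computed
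from the rates. However, the current term does not vanish at infinite field, and for
$5/4<a<3/2$ removing the current changes the order of magnitude of the critical field.

These results require a diverging rate ratio and an elongated lattice, and Theorem 2
describes the dynamics after a quench rather than the microscopic steady state. They do
not settle the universality class at fixed $\G$. We do not claim that $5/4$ is the
optimal threshold, and Theorem 3 is only a lower bound.

\appendix
\section{Flatness and local equilibrium}

We prove Proposition 1. The argument combines Sepp\"al\"ainen's variational coupling
\cite{Sep1}, which he applied to small perturbations of equilibrium in \cite{Sep2}
(see also \cite{TV}), with the comparison to stationary processes used by Cator and
Pimentel \cite{CP}, and with a version of Oleinik's one-sided inequality. The additional
task here is to control the transverse moves, which are not attractive.

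Since $s\le N^{-1/2-6\eta}$, our parameters satisfy
\begin{equation}\label{par}
s\le\delta,\qquad
\max\{sn,\ \sqrt{sN},\ sN^{1+\eta}q,\ 1/\delta\}\le b=N^{-2\eta}\delta^2n .
\end{equation}
Each estimate below holds w.o.p.\ given the configuration at the start of a step. There
are polynomially many steps, sites and intervals, so the estimates hold simultaneously.

\subsection{A single column}

Switch off the transverse moves and measure time $u$ in units of $1/\G$. When the clock
of the bond $(x,x+1)$ rings, $h(x)$ is replaced by $\max\{h(x-1),h(x+1)\}-1$. This rule
commutes with maxima, and $h(x)=\max_y[h(y)-|x-y|]$. The evolved height is therefore
\begin{equation}\label{env}
\tilde h_u(x)=\max_{y\in\mathbb Z}\,[h(y)+H_u(y,x)],
\end{equation}
where $H_u(y,\cdot)$ evolves from $-|\cdot-y|$ with the same periodic clocks. The
dynamics preserves the sitewise order of configurations. Hence $H_u(y,x)-H_u(y,x-1)$ is
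nondecreasing in $y$.

We use the following known estimate. On $\mathbb Z$, starting from a step, let
$\mathcal T(i,l)$ be the time of the $i$th jump of the $l$th particle. It has the law of
the largest eigenvalue of a complex Wishart matrix \cite{Joh}. By Theorem 2 of
\cite{LR}, for $i/l$ in a compact subset of $(0,\infty)$ and $0<\epsilon\le1$,
\[
\mathbb P\Big(\Big|\frac{\mathcal T(i,l)}{(\sqrt i+\sqrt l)^2}-1\Big|\ge\epsilon\Big)
\le Ce^{-cl\epsilon^{3/2}} .
\]
Now $\mathcal T(i,l)\le u$ if and only if $H_u(0,i-l)\le-(i+l)$. Taking
$\epsilon=l^{-2/3}\log^2N$, we get w.o.p.
\begin{equation}\label{shape}
H_u(y,x)=-\frac u2-\frac{(x-y)^2}{2u}+O(b),\qquad n\le u\le2n,\quad|x-y|\le\frac{3u}4 .
\end{equation}
By a Poisson tail bound, w.o.p.\ no chain of successive rings of adjacent clocks covers
a distance $6n$ in time $2n$. Since $n\ll N$, (\ref{shape}) also holds with periodic
clocks.

For $p\in\{\delta,q\}$ define
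\[
B_p(h)=\sup_{x\in\mathbb R,\ r\ge0}\big[2h(x)-h(x+r)-h(x-r)-pr\big].
\]
Only $r\le N$ matters, because the second difference has period $N$ in $r$. Call a column
\emph{$p$-flat} if $B_p(h)\le p^2n/4$. We need three facts.

\medskip\noindent
(a) \emph{A $p$-flat column of magnetization $m$ satisfies}
\begin{equation}\label{slope}
|h(y)-h(x)-m(y-x)|\ls p|y-x|+p^2n .
\end{equation}
Doubling an interval of length $r\ge1$ to the right lowers its mean slope by at most
$p/2+p^2n/(8r)$. After $\lceil2\log_2N\rceil$ doublings the mean slope is within $2/N$
of $m$. Summing gives the upper bound. Doubling to the left gives the lower bound.

\medskip\noindent
(b) \emph{For every height function,}
\begin{equation}\label{ole}
B_p(S_nh)\le\big(B_p(h)-p^2n/4\big)_+ .
\end{equation}
Let $y$ be a maximizer for $S_nh(x)$ and let $r'=(r-pn/2)_+$. Using $y\pm r'$ as trial
points for $S_nh(x\pm r)$, we find
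\[
2S_nh(x)-S_nh(x+r)-S_nh(x-r)\le2h(y)-h(y+r')-h(y-r')+\frac{(r-r')^2}n .
\]
The right side is at most $pr$ if $r'=0$, and at most $B_p(h)+pr-p^2n/4$ otherwise.

\medskip\noindent
(c) \emph{For a $p$-flat column with $|m|\le1/20$ and $n\le u\le2n$, all maximizers in
(\ref{env}) and in $S_uh(x)$ satisfy}
\begin{equation}\label{loc}
y=x+mu+O(pn),
\end{equation}
\emph{and $\tilde h_u=S_uh-u/2+O(b)$.}

Indeed, $H_u(y,x)\le-|x-y|$. By (\ref{slope}), a point with $|x-y|>3u/4$ gives at most
$h(x)-0.6u$ in (\ref{env}), whereas $y=x$ gives $h(x)-u/2+O(b)$. So (\ref{shape})
applies at the maximizer. Comparison with the integer nearest to $x+mu$ gives
\[
\frac{(y-x-mu)^2}{2u}\ls p\,|y-x-mu|+p^2n ,
\]
which implies (\ref{loc}). The same inequality holds for $S_uh$, and the last claim then
follows from (\ref{shape}).

\subsection{Comparison with product measures}

Let a column be $p$-flat with $|m|\le q$, and let $\tilde\sigma$ be its evolution without
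transverse moves. Draw Bernoulli columns $\xi^\pm$ with means $m\pm pN^\eta$ and evolve
them with the same clocks. They are initially $p$-flat w.o.p., because their second
differences are $O(\sqrt r)$ and $1/p\le N^{-2\eta}p^2n$.

Let $n\le u\le2n$. Let $y$ be a maximizer in (\ref{env}) for $\tilde\sigma$ at $x$, and
let $y^+$ be one for $\xi^+$ at $x-1$. By (\ref{loc}), $y\le y^+$. Hence
\[
\tilde\sigma(x)\le H_u(y,x)-H_u(y,x-1)\le H_u(y^+,x)-H_u(y^+,x-1)\le\xi^+(x).
\]
The same argument applies to the pair $\xi^-,\tilde\sigma$. Thus
\begin{equation}\label{sand}
\xi^-\le\tilde\sigma\le\xi^+\qquad(n\le u\le2n).
\end{equation}

Do this independently in all columns. At each time, $\xi^+$ and $\xi^-$ each have a
product law on the whole lattice. By Hoeffding's inequality, applied on sublattices, the
sum of a local observable over $I$ is within $O(\sqrt{|I|})$ of its mean, w.o.p. This
holds at all times simultaneously: a stationary chain with total jump rate at most $r$
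visits a set of measure $\epsilon$ before time $u$ with probability at most
$\epsilon(1+ru)$.

By (\ref{sand}), $\tilde\sigma$ and $\xi^+$ differ at no more than
$\frac12\sum_I(\xi^+-\xi^-)\ls pN^\eta|I|+\sqrt{|I|}$ sites of $I$. Also, $\bar F$ is
Lipschitz and $\sqrt{|I|}\le\delta|I|+b$. Therefore (\ref{LE}) holds for $\tilde\sigma$.

\subsection{Restoring the transverse moves}

Start $\sigma$ and $\tilde\sigma$ from the same configuration at a time $t<t_q$ that is
a multiple of $s$, and use the same parallel clocks. Each transverse move creates a
charge $\pm2$ of $\sigma-\tilde\sigma$ in each of two columns. Parallel rings only move
charges across the ringing bond or cancel opposite ones. Before time $t+2s$ no charge
travels farther than $6n$, and $O(1+s|I|)$ charges are created in any interval $I$. This
has two consequences.

First, $\sigma$ and $\tilde\sigma$ differ at $O(1+s|I|+sn)$ sites of $I$, and $m$ changes
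by $O(s+1/N)$. By (\ref{par}) and Section A.2, \emph{if all columns are $p$-flat at time
$t$, then (\ref{LE}) holds with that $p$ on $[t+s,t+2s]$.} On $[0,s]$ it holds with
$p=q$, since the initial law can be coupled between Bernoulli laws with means $\pm q$.

Second, $\sum_I(\sigma-\tilde\sigma)$ equals the net charge created in $I$, up to
$O(1+sn)$. For $|I|\le N$ this net charge is $\int\sum_If_{x,j}\,dt$ plus a martingale of
size $O(1+\sqrt{sN})$. If (\ref{LE}) holds with $p=q$ on $[t,t+2s]$, the integral is
$O(sN^{1+\eta}q+sb)$, because $\bar f=O(q)$. All these terms are $O(b)$ by (\ref{par}).
If the columns are also $q$-flat at time $t$, fact (c) gives Proposition 1(ii) at that
time. Then (\ref{ole}) yields, for both values of $p$,
\begin{equation}\label{rec}
B_p\big(h_j(t+s)\big)\le\big(B_p(h_j(t))-p^2n/4\big)_++O(b).
\end{equation}

The initial second differences are $O(\lambda r+\sqrt r)$. So the initial columns are
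$q$-flat and have $B_\delta\ls N^{3/4}$. The error in (\ref{rec}) is less than
$\delta^2n/8$. By induction, the columns are $q$-flat at all multiples of $s$ before
$t_q$. This proves (ii), and (i) with $p=q$.

For $p=\delta$, (\ref{rec}) lowers $B_\delta$ by at least $\delta^2n/8$ per step until the
column is $\delta$-flat, and it then stays so. This takes a time
\[
O\big(sN^{3/4}/(\delta^2n)\big)=O(N^{-11\eta})\ll t_0 ,
\]
which proves (i) with $p=\delta$.

\section{Time averages of local products}

We prove Proposition 2. The proof uses the entropy method \cite{GPV} in the quantitative
spirit of \cite{JM}, and the doubling of block sizes of \cite{GJ}.

Let $\nu$ be the uniform measure on configurations. Let $\mu_0$ be the occupation measure
in (\ref{occ}), and put $\mu=\mu_0+e^{-N}\nu=\varrho\nu$. In this appendix averages refer
to $\mu$, which changes them by exponentially small amounts. A superscript $e$ denotes
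exchange across the bond $e$. Define
\[
\cD_e=\int\big(\sqrt{\varrho^e}-\sqrt\varrho\big)^2d\nu,\qquad
\cD=\frac1N\sum_{e\ \rm parallel}\cD_e,\qquad\gamma=L\sqrt\cD .
\]

\paragraph{Integration by parts.}
For any function $U$,
\[
U\varrho-U^e\varrho^e=(U-U^e)\sqrt{\varrho\varrho^e}
+(\sqrt\varrho-\sqrt{\varrho^e})(U\sqrt\varrho+U^e\sqrt{\varrho^e}).
\]
For $e=(v,v')$ it follows that
\begin{equation}\label{ibp}
\Big|\int(\sigma_v-\sigma_{v'})U\,d\mu\Big|
\le\int|U-U^e|\,d\mu+2\Big(\cD_e\int U^2d\mu\Big)^{1/2}.
\end{equation}
Let $V_\ell$ be the mean of $\sigma-o_j$ over $(x+\ell,x+2\ell]$ in column $j$, and put
$\Theta_\ell=V_\ell-V_{2\ell}$. This is a sum of differences $\sigma_v-\sigma_{v'}$ over
the bonds inside $(x+\ell,x+4\ell]$, with coefficients in $[0,1]$. Summing (\ref{ibp})
over these bonds and averaging over $x$ gives
\begin{equation}\label{ibp2}
|\langle\Theta_\ell U\rangle|\le\sum_e\langle|U-U^e|\rangle+6\ell\sqrt\cD\,\|U\|_2 .
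\end{equation}

Take $U=\Theta_\ell^3$. Only the bond between the two blocks changes $\Theta_\ell$, by at
most $3/\ell$. Since $|\Theta_\ell|\le2$, we obtain
\[
\|\Theta_\ell\|_4^4\le C\big(\ell^{-1}+\ell\sqrt\cD\big)\|\Theta_\ell\|_4^2+C\ell^{-3}.
\]
Hence $\|\Theta_\ell\|_4^2\le C(\ell^{-1}+\ell\sqrt\cD)$. For dyadic $\ell\ge L$, convexity
gives $\|V_\ell\|_4\le C\beta$. Summing the $\Theta$'s between $\ell$ and $L$, we get for
all dyadic $\ell$
\begin{equation}\label{blocks}
\|V_\ell\|_4^2\ls\ell^{-1}+\gamma+\beta^2 .
\end{equation}

\paragraph{Doubling the blocks.}
Let $P^{(\ell)}=\prod_{i=1}^lV_{4^i\ell}$, with the $i$th factor taken in column $j_i$. The
product $P^{(1)}$ is an average of monomials, each reached from $P$ by a bounded number of
parallel transpositions. By (\ref{ibp}),
$|\langle G(P-P^{(1)})\rangle|\ls\chi+\sqrt\cD$.

Pass from $P^{(\ell)}$ to $P^{(2\ell)}$ one factor at a time. The $i$th replacement uses
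only the bonds inside $(x+4^i\ell,x+4^{i+1}\ell]$, which do not affect the other factors.
By (\ref{ibp2}) and (\ref{blocks}),
\[
|\langle G(P^{(\ell)}-P^{(2\ell)})\rangle|
\ls\ell\chi+\ell\sqrt\cD\,(\ell^{-1}+\gamma+\beta^2)^{\alpha},
\]
with $\alpha=1/2$ for $l=2$ and $\alpha=1$ for $l\ge3$. H\"older's inequality gives
$|\langle GP^{(L)}\rangle|\ls\beta^{\min(l,3)}$. Summing over dyadic $\ell<L$ and using
$L^{-1}\le\beta^2$, we arrive at
\begin{equation}\label{rep0}
|\langle GP\rangle|\ls L\chi+
\begin{cases}\beta^2+\gamma^{3/2}+\gamma^2,&l=2,\\ \beta^3+\gamma^2,&l\ge3.\end{cases}
\end{equation}

\paragraph{Entropy production.}
It remains to show that $\gamma^2\ls\cE$. Since $|\log\varrho|\le CNM$, Dynkin's formula
gives $|\int\cL\log\varrho\,d\mu|\ls N/T$. For each jump use
\[
\varrho\log(\varrho^e/\varrho)\le\varrho^e-\varrho-(\sqrt{\varrho^e}-\sqrt\varrho)^2 .
\]
Both the driven and the symmetric parallel dynamics preserve $\nu$. For both, the last term
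sums to $\G N\cD/2$. Therefore
\[
\G\cD\ls\frac1T+\frac1N\Big|\sum_{e\ \rm transverse}
\int\big(c_e(\sigma^e)-c_e(\sigma)\big)\,d\mu\Big| .
\]
The integrand is even in $\sigma$ and has mean zero under $\nu$. It is thus a combination of
monomials of degree at least two. By (\ref{rep0}) with $o_j=0$ and $G=1$,
\[
\G\cD\ls T^{-1}+\beta_0^2+\gamma^{3/2}+\gamma^2 .
\]
Here $\gamma^2=(L^2/\G)\,\G\cD$ and $L^2/\G\le\G^{-1/6}$. The term $\gamma^2$ can be absorbed
on the left. By Young's inequality so can $\gamma^{3/2}$, at a cost
$O((L^2/\G)^3)=O(\G^{-1/2})$. Hence $\gamma^2\ls\cE\ls1$, and (\ref{rep0}) becomes
(\ref{rep}).

\section{The cubic coefficient}

By (\ref{cur}), the cubic part of $\bar\cJ_j$ is
\[
d_2(m_j-m_{j+1})\mathsf e_2-d_1m_jm_{j+1}\mathsf e_1+d_3\mathsf e_3 ,
\]
with the $\mathsf e_l$ evaluated at $(m_{j-1},m_j,m_j,-m_{j+1},-m_{j+1},-m_{j+2})$. In terms
of the power sums $p_l$ of these six numbers,
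\[
\mathsf e_1=p_1,\qquad\mathsf e_2=\tfrac12(p_1^2-p_2),\qquad
\mathsf e_3=\tfrac16(p_1^3-3p_1p_2+2p_3).
\]
Write $m_j=2|A|\cos(\vartheta-k/2)$ and
$\Upsilon=m_j-m_{j+1}=2|A|\sqrt\omega\,\sin\vartheta$. Then
\begin{gather*}
p_1=(5-\omega)\Upsilon,\qquad m_jm_{j+1}=|A|^2(4\cos^2\vartheta-\omega),\\
p_2=4|A|^2\big[3+(2\cos k+\cos3k)\cos2\vartheta\big].
\end{gather*}
Put $\Sigma=6-2\cos k-\cos3k=3+\omega+\omega(3-\omega)^2/2$. The first harmonics in
$\vartheta$ of $\Upsilon p_1^2$, $\Upsilon p_2$, $\Upsilon m_jm_{j+1}$ and $p_3$ are
$|A|^2\Upsilon$ times, respectively,
\[
3\omega(5-\omega)^2,\qquad2\Sigma,\qquad1-\omega,\qquad3(5-\omega).
\]
For $M\ge5$ the third harmonic does not contribute to the modes $\pm k$. Collecting terms, the
first harmonic of the cubic current is $g|A|^2\Upsilon$, with $g$ given by (\ref{g}). Taking
the lattice divergence gives $-\omega g|A|^2A$.

To find the sign of $g$ when $\omega\to0$, put $y=e^{-4K}$ and
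\begin{gather*}
\alpha_1=(10-40y)D(-4K),\qquad\alpha_2=(14-26y^2)D(-8K),\\
\alpha_3=(4-6y^3)D(-12K).
\end{gather*}
Given $X$, the means of $z_1$, $z_1z_2$ and $z_1z_2z_3$ are $X/6$, $(X^2-6)/30$ and
$(X^3-16X)/120$. Using detailed balance, the critical condition $d_0+5d_1=0$ becomes
\[
\alpha_1+\alpha_2+\alpha_3=20D(0).
\]
Under this condition,
\[
g=-(5d_1+3d_2+10d_3)=\frac{\alpha_1+4\alpha_2+9\alpha_3}{160}.
\]
The three $\alpha_i$ become negative, as $y$ increases, at
$y=1/4<(7/13)^{1/2}<(2/3)^{1/3}$ respectively. So any negative $\alpha_i$ carries a smaller
weight than every positive one. Since their unweighted sum is positive, $g>0$.

\end{document}
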